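\documentclass[letterpaper,12pt]{amsart}

\usepackage[hmargin=2.0cm,vmargin=2.0cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={(\alph*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\p}{\partial}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\mcE}{\mathcal E}
\newcommand{\mcL}{\mathcal L}
\newcommand{\mcD}{\mathcal D}
\newcommand{\oCM}{\overline{\mathcal M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Aut}{Aut}

\numberwithin{equation}{section}

\begin{document}

\title[A change of variables and the open Witten conjecture]{A triangular change of variables and the open analog of Witten's conjecture}
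\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R.~Pandharipande, J.~P.~Solomon and R.~J.~Tessler conjectured that the intersection numbers on the moduli space of Riemann surfaces with boundary obey the open KdV and the open Virasoro equations. A.~Buryak and R.~J.~Tessler deduced this from Tessler's combinatorial formula by an analysis of oscillatory matrix integrals. We give a short algebraic proof from the same formula. The analytic part of their argument, including the integration over the unitary group, is replaced by one polynomial substitution in Kontsevich's formal integral.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Descendent integrals over the moduli space of Riemann surfaces with boundary were defined by R.~Pandharipande, J.~P.~Solomon and R.~J.~Tessler~\cite{PST24} in genus~$0$, and by Solomon and Tessler in higher genus (see~\cite[Section~2]{Tes23}). Two systems of equations for these numbers were conjectured in~\cite{PST24}, as open counterparts of Witten's conjecture~\cite{Wit91}. Tessler~\cite{Tes23} expressed the numbers as sums over graphs, and A.~Buryak and Tessler~\cite{BT17} used his formula to prove both systems.

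The core of~\cite{BT17} is an identity between Kontsevich's integral of size $N+1$ and an integral of size $N$ that contains a ratio of two determinants. In this paper we show that this identity is a change of variables. After a shift, we write the matrix of size $N+1$ as
\[
\begin{pmatrix}1&w\\0&1\end{pmatrix}
\begin{pmatrix}M&0\\v&s\end{pmatrix}
\begin{pmatrix}1&w\\0&1\end{pmatrix}^{-1}.
\]
The Jacobian is the numerator of the ratio, and the Gaussian integral over the vectors $v$ and $w$ is the denominator. The whole proof then takes place in rings of formal series.

Sections~\ref{ss:closed} and~\ref{ss:open} recall the closed theory and state the open conjectures. Section~\ref{ss:comb} states Tessler's formula. In Section~\ref{ss:earlier} we compare our proof with earlier work.

\subsection{Witten's conjecture}\label{ss:closed}

\subsubsection{Intersection numbers}

Let $\langle\tau_{a_1}\cdots\tau_{a_l}\rangle^c_g$ be the integral of $\psi_1^{a_1}\cdots\psi_l^{a_l}$ over $\oCM_{g,l}$. It is zero unless $2g-2+l>0$ and $\sum a_i=3g-3+l$. The closed free energy and partition function are
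\[
F^c:=\sum_{g,l}\frac{u^{2g-2}}{l!}\sum_{a_1,\ldots,a_l}\langle\tau_{a_1}\cdots\tau_{a_l}\rangle^c_g\,t_{a_1}\cdots t_{a_l},\qquad \tau^c:=e^{F^c}.
\]
We will work in the variables $T=(T_1,T_3,T_5,\ldots)$ given by
\begin{equation}\label{eq:T}
t_a=u\,(2a+1)!!\,T_{2a+1}.
\end{equation}
We write $\p_j:=\p/\p T_j$. Indices of $T_j$ and $\p_j$ are always odd and positive. Give $T_j$ degree $j$. A term of $F^c$ now contains $u^{2g-2+l}$ and has degree $3(2g-2+l)$ in $T$, so $F^c\in u\,\Q[T][[u]]$.

\subsubsection{KdV and Virasoro equations}

Put
\[
\xi:=\sum_j z^jT_j,\qquad \eta:=\sum_j\frac{z^{-j}}{j}\p_j,\qquad \Gamma:=e^{\xi}e^{-\eta}\colon\ \Q[T][[u]]\to\Q[T]((z))[[u]].
\]
The series $\psi:=\Gamma\tau^c/\tau^c$ is called the wave function. In the variables~\eqref{eq:T} the Virasoro operators $L_n$, $n\ge-1$, of~\cite{DVV91,PST24} are
\begin{equation}\label{eq:Ln}
2^{n+1}L_n=-\frac1u\p_{2n+3}+\sum_{j>-2n}jT_j\p_{j+2n}+\frac12\sum_{i+j=2n}\p_i\p_j+\frac{\delta_{n,-1}}{2}T_1^2+\frac{\delta_{n,0}}{8}.
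\end{equation}
We use Witten's conjecture in the following two standard forms.

\begin{thm}[\cite{Kon92,DVV91}]\label{thm:closed}
\leavevmode
\begin{enumerate}
\item The series $\tau^c$ is a tau-function of the KdV hierarchy. In particular (see~\cite{Dic03}),
\[
L\psi=z^2\psi,\qquad \p_j\psi=(L^{j/2})_+\psi,\qquad\text{where } L:=\p_1^2+2(\p_1^2F^c).
\]
Here $(L^{j/2})_+$ is a polynomial in $\p_1$ with coefficients in $\Q[T][[u]]$.
\item We have $L_n\tau^c=0$ for all $n\ge-1$.
\end{enumerate}
\end{thm}

\noindent These statements are often given for $u=1$. The rescaling $T_j\mapsto u^{j/3}T_j$, $z\mapsto u^{-1/3}z$ restores $u$.

\subsection{The open KdV and open Virasoro equations}\label{ss:open}

Let $\langle\tau_{a_1}\cdots\tau_{a_l}\sigma^k\rangle^o_g$ be the open intersection numbers, normalized as in~\cite{PST24,Tes23,BT17}. Here $g$ is the genus of the doubled surface, and $k$ and $l$ count the boundary and the internal marked points. These numbers are zero unless
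\begin{equation}\label{eq:dim}
2g-2+k+2l>0\qquad\text{and}\qquad 2\sum a_i=3g-3+k+2l.
\end{equation}
The open free energy and partition function are
\[
F^o:=\sum_{g,k,l}\frac{u^{g-1}s^k}{k!\,l!}\sum_{a_1,\ldots,a_l}\langle\tau_{a_1}\cdots\tau_{a_l}\sigma^k\rangle^o_g\,t_{a_1}\cdots t_{a_l},\qquad \tau^o:=e^{F^c+F^o}.
\]
The following conjectures were made in~\cite{PST24}. In the first one, subscripts denote derivatives.

\begin{conj}[Open KdV equations]\label{conj:kdv}
For all $n\ge1$,
\begin{equation}\label{eq:openkdv}
\frac{2n+1}{u}F^o_{t_n}=uF^c_{t_{n-1}t_0}F^o_{t_0}-\frac u2F^c_{t_{n-1}t_0t_0}+2F^o_{t_{n-1}}F^o_s+2F^o_{t_{n-1}s}.
\end{equation}
\end{conj}

\begin{conj}[Open Virasoro equations]\label{conj:vir}
For all $n\ge-1$ we have $\mcL_n\tau^o=0$, where
\[
\mcL_n:=L_n+u^ns\,\p_s^{n+1}+\frac{3n+3}{4}u^n\p_s^n.
\]
\end{conj}

Our goal is a new proof of the main theorem of~\cite{BT17}.

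\begin{thm}\label{thm:main}
The open intersection numbers satisfy Conjectures~\ref{conj:kdv} and~\ref{conj:vir}.
\end{thm}

\subsection{Tessler's combinatorial formula}\label{ss:comb}

As in~\cite{BT17}, the geometry of the open moduli spaces enters only through a sum over the following graphs.

\begin{definition}
A \emph{component} is a compact connected oriented surface with non-empty boundary, together with an embedded connected graph that contains the boundary. It is of one of two types.
\begin{itemize}
\item A \emph{ghost} is a disk whose graph is the boundary circle with three bivalent vertices. It has no faces.
\item In an \emph{ordinary} component the complement of the graph is a union of open disks, called faces. Every vertex is trivalent, or is bivalent and lies on the boundary.
\end{itemize}
Each bivalent vertex is declared \emph{legal} or \emph{illegal}. Every boundary circle must carry an odd number of legal vertices, and all vertices of a ghost are legal.

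A \emph{nodal graph} is a finite collection of components together with an injection from its illegal vertices to its legal vertices. An illegal vertex and its image are identified to form a \emph{node}. The remaining legal vertices are the \emph{boundary marked points}.
\end{definition}

The vertices that are not illegal cut the boundary into arcs, called \emph{boundary edges}. The number of illegal vertices on such an edge $e$ is denoted by $m(e)$. Vertices off the boundary, and edges not contained in it, are called \emph{internal}. For a component $C$, let $v_I(C)$ and $b(C)$ be the numbers of its internal vertices and boundary circles, and let $g(C):=1-\chi(C)$. The genus of a connected nodal graph with $\nu$ nodes is given by $g-1=\sum_C(g(C)-1)+\nu$.

Let $G_{g,k,l}$ be the set of connected nodal graphs of genus $g$ with $k$ numbered boundary marked points and $l$ numbered faces, up to orientation preserving isomorphism. These are the odd critical nodal ribbon graphs of~\cite{Tes23}. Since $\chi(C)\equiv b(C)\pmod 2$, the parity condition on the boundary circles forces $g+k$ to be odd. Let $c_m:=\frac1{m+1}\binom{2m}{m}$.

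\begin{thm}[{\cite[Theorem~1.5]{Tes23}}]\label{thm:tessler}
If $2g-2+k+2l>0$ and $g+k$ is odd, then
\[
2^{\frac{g+k-1}2}\sum_{a_1,\ldots,a_l}\langle\tau_{a_1}\cdots\tau_{a_l}\sigma^k\rangle^o_g\prod_{i=1}^l\frac{2^{a_i}(2a_i-1)!!}{\lambda_i^{2a_i+1}}
=\sum_{G\in G_{g,k,l}}\frac{\prod_C2^{v_I(C)+g(C)+b(C)-1}}{|\Aut(G)|}\prod_e\lambda(e).
\]
Here $\lambda(e)=(\lambda_i+\lambda_j)^{-1}$ for an internal edge between the faces $i$ and $j$, $\lambda(e)=c_{m(e)}\lambda_i^{-2m(e)-1}$ for a boundary edge of the face $i$, and $\lambda(e)=1$ for an edge of a ghost.
\end{thm}

\subsection{Relation to earlier work}\label{ss:earlier}

We rely on Theorem~\ref{thm:tessler} and on the closed theory, that is, on Theorem~\ref{thm:closed} and Kontsevich's integral~\eqref{eq:kontsevich}. No other result about open intersection numbers is assumed.

The plan of the proof is that of Buryak and Tessler~\cite{BT17}. The matrix model, the formal Fourier transform, the statement of Proposition~\ref{prop:main}, the shift that opens its proof, and the derivation of the Virasoro equations in Section~\ref{ss:vir} come from their paper. We prove all of these here. The link between the open theory and the wave function was found by Buryak~\cite{Bur16}.

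The new step is the proof of Proposition~\ref{prop:main}. In~\cite{BT17} the formal integrals are realized as asymptotic expansions of convergent ones, and these are continued to imaginary parameters, where they are only semi-convergent. The contours are then shifted three times, and the Harish-Chandra--Itzykson--Zuber formula is applied in sizes $N+1$ and $N$. The same formula underlies G.~Wang's later treatment of this model~\cite{Wan25} and the related duality of S.~K.~Ashok and J.~Troost~\cite{AT19}. We need none of these tools. Triangular matrices were used in place of unitary integrals, in a different setting, by B.~Eynard and A.~Prats Ferrer~\cite{EP06}.

There are two smaller simplifications. We expand in the genus parameter $u$ throughout, which removes the admissibility conditions of~\cite{BT17} and makes the Fourier transform visibly injective. We also read off the open KdV equations directly from the wave function, so the results of~\cite{Bur15,Bur16} on the Burgers--KdV hierarchy are not needed.

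%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Matrix model}\label{sec:model}

In this section we rewrite Theorem~\ref{thm:tessler} as a formal matrix integral. Section~\ref{ss:gauss} collects the rules of formal integration, Section~\ref{ss:kont} recalls the closed model, and Section~\ref{ss:openmodel} treats the open one.

\subsection{Formal Gaussian integrals}\label{ss:gauss}

Let $\Bbbk$ be a field of characteristic zero and let $x=(x_1,\ldots,x_d)$. An \emph{action} is a polynomial $S=\frac12x^tQx+S_{\ge3}\in\Bbbk[x]$, where $Q$ is symmetric and invertible and all terms of $S_{\ge3}$ have degree at least $3$. Define $\langle x_{i_1}\cdots x_{i_r}\rangle$ by Wick's rule: it is the sum over all pairings of the factors, where a pair contributes $\langle x_ix_j\rangle=-u(Q^{-1})_{ij}$. For $f\in\Bbbk[[x,u]]$ put
\[
\int_Sf:=\big\langle f\,e^{S_{\ge3}/u}\big\rangle.
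\]
This is the normalized formal integral of $fe^{S/u}$. If $\deg x_i=1$ and $\deg u=2$, then $\langle\cdot\rangle$ preserves degrees and all terms of $S_{\ge3}/u$ have positive degree. Hence $\int_Sf\in\Bbbk[[u]]$, its constant term is $f(0)$, and each of its coefficients involves only finitely many coefficients of $f$. Additional parameters in $f$ are treated coefficientwise.

Wick's rule is invariant under linear changes of coordinates, and it factorizes when $Q$ is block diagonal. It also gives $\langle u\,\p_{x_i}f+(Qx)_if\rangle=0$, and therefore integration by parts:
\begin{equation}\label{eq:parts}
\int_S\big(u\,\p_{x_i}f+f\,\p_{x_i}S\big)=0.
\end{equation}
The change of variables formula is standard as well (see e.g.~\cite{JF10}). We include the usual homotopy argument.

\begin{lemma}\label{lem:change}
Let $\phi\colon\Bbbk^d\to\Bbbk^d$ be a polynomial map with Jacobian $J=\det\phi'$. If $\phi(0)=0$ and $J(0)\ne0$, then
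\[
\int_S1=\int_{S\circ\phi}\frac{J}{J(0)}.
\]
\end{lemma}

\begin{proof}
By linear invariance we may assume that $\phi'(0)$ is the identity. Put $\phi_\eps(x):=x+\eps(\phi(x)-x)$, $J_\eps:=\det\phi'_\eps$ and $S_\eps:=S\circ\phi_\eps$. The quadratic part of $S_\eps$ does not depend on $\eps$. The vector field $V:=(\phi_\eps')^{-1}\p_\eps\phi_\eps$ has components in $\Bbbk[\eps][[x]]$. The chain rule and Liouville's formula give $\p_\eps S_\eps=\sum_iV_i\p_{x_i}S_\eps$ and $\p_\eps J_\eps=\sum_i\p_{x_i}(J_\eps V_i)$. Hence, by~\eqref{eq:parts},
\[
u\,\p_\eps\int_{S_\eps}J_\eps=\sum_i\int_{S_\eps}\big(u\,\p_{x_i}(J_\eps V_i)+J_\eps V_i\,\p_{x_i}S_\eps\big)=0.
\]
The coefficients of $\int_{S_\eps}J_\eps$ are polynomials in $\eps$, so the values at $\eps=0$ and $\eps=1$ agree.
\end{proof}

\subsection{Kontsevich's integral}\label{ss:kont}

Fix $N\ge1$. Let $\Lambda:=\diag(\lambda_1,\ldots,\lambda_N)$ and $K:=\Q(\lambda_1,\ldots,\lambda_N)$. A subscript $\Lambda$ on $\tau^c$, $\tau^o$ or $F^o$ indicates the substitution
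\begin{equation}\label{eq:miwa}
T_j=-\frac1j\tr\Lambda^{-j},\qquad\text{that is,}\qquad t_a=-u\,(2a-1)!!\tr\Lambda^{-2a-1}.
\end{equation}
Let $X$ be an $N\times N$ matrix with independent entries. Consider the action
\[
S_\Lambda(X):=\frac12\tr\Lambda X^2+\frac16\tr X^3,\qquad\text{for which}\quad\langle X_{ij}X_{kl}\rangle=-\frac{2u}{\lambda_i+\lambda_j}\delta_{il}\delta_{jk}.
\]
Kontsevich's matrix formula~\cite[Theorem~1.1]{Kon92} states that
\begin{equation}\label{eq:kontsevich}
\tau^c_\Lambda=\int_{S_\Lambda}1.
\end{equation}
Its usual Hermitian form is obtained by putting $u=1$ and $X=-\sqrt{-1}\,H$. No information is lost at $u=1$, since on both sides the coefficient of $u^n$ has degree $-3n$ in $\Lambda$.

\subsection{Matrix integral for the open partition function}\label{ss:openmodel}

By~\eqref{eq:T} and~\eqref{eq:dim}, a term of $F^o$ contains $s^ku^{g-1+l}$ and has degree $k+3(g-1+l)$ in $T$. The only term with $l=0$ is $s^3/6u$, which comes from a single ghost. Thus $F^o-s^3/6u$ is an element of $\Q[T][[s,u]]$ without constant term. For a $\Q$-algebra $R$ put
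\[
\mcE(R):=e^{s^3/6u}R[[s,u]].
\]
Then $e^{F^o}$ and $\tau^o$ lie in $\mcE(\Q[T])$. The operator
\[
P:=2u\,\p_s
\]
preserves $\mcE(R)$, because it acts on the factor $R[[s,u]]$ as $s^2+2u\,\p_s$. Give $s$ weight $1$, $u$ weight $3$ and $R$ weight $0$. Then $P$ raises the weight by $2$.

Let $q$ be a formal variable and define
\[
B(q):=\Lambda+\sqrt{\Lambda^2-q}=2\Lambda+O(q),\qquad D(X,s,q):=\frac{\det(B(q)+X-s)}{\det(B(q)+X+s)}\in K[[X,s,q]].
\]

\begin{prop}\label{prop:model}
Write $\int_{S_\Lambda}D(X,s,q)=\sum_{m\ge0}q^mf_m(s)$, where $f_m\in K[[s,u]]$. Then
\[
\tau^o_\Lambda=\sum_{m\ge0}P^m\big(e^{s^3/6u}f_m\big).
\]
\end{prop}

\begin{proof}
We first make the weights in Theorem~\ref{thm:tessler} local. By~\eqref{eq:dim}, the total power of $2$ on its left-hand side is $2g-2+k+l$. Substitute~\eqref{eq:miwa} and forget the numberings, which absorbs $1/k!\,l!$. Then $F^o_\Lambda$ becomes a sum over connected nodal graphs $G$ with faces colored by $1,\ldots,N$. A graph contributes
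\[
\frac{(-1)^l\,2^{\kappa}\,u^{g-1+l}s^k}{|\Aut(G)|}\prod_e\lambda(e),\qquad\kappa:=\sum_C\big(v_I(C)+g(C)+b(C)-1\big)-(2g-2+k+l).
\]
Suppose that $G$ has $\nu$ nodes and $\gamma$ ghosts. Suppose that its ordinary components have, in total, $v_I$ internal vertices, $e_I$ internal edges, $v_B$ trivalent boundary vertices, $p$ legal vertices and $b$ boundary circles. They then have $e_B=v_B+p$ boundary edges and total Euler characteristic $v_I-e_I+l$. Counting half-edges, legal vertices and the genus, we get
\[
2e_I=3v_I+v_B,\qquad k+\nu=p+3\gamma,\qquad g-1+l=e_I-v_I+\nu-\gamma.
\]
It follows that
\[
\kappa=v_I+b+\gamma-(k+\nu)-(g-1+l)=e_I-v_I-e_B+b-\nu-\gamma.
\]
Modulo $2$ we have $v_I-e_I+l\equiv b\equiv p$ and $v_I\equiv v_B$, so $l\equiv e_I+e_B$. Therefore $G$ contributes $1/|\Aut(G)|$ times the product of the following factors.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c}
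\text{internal edge between the colors $i$ and $j$}&-2u/(\lambda_i+\lambda_j)\\
\text{internal vertex}&1/2u\\
\text{boundary edge of color $i$ with $m$ illegal vertices}&-\frac12c_m\lambda_i^{-2m-1}\\
\text{boundary circle of an ordinary component}&2\\
\text{ghost}&1/2u\\
\text{node}&u/2\\
\text{boundary marked point}&s
\end{array}
\]
The series $e^{F^o_\Lambda}$ is the same sum over graphs that need not be connected.

Next we cut the nodes. Consider collections of components with no injection chosen. Replace the last two rows of the table by a factor $s$ for every legal vertex and a factor $q/4$ for every illegal one. Let $Z(s,q)$ be the resulting sum. A collection with $m$ illegal and $r$ legal vertices admits $r(r-1)\cdots(r-m+1)$ injections, and each of them leaves $r-m$ marked points. So restoring the nodes replaces $(q/4)^ms^r$ by $(u/2)^m\p_s^ms^r$, that is, $q^ms^r$ by $P^ms^r$. The automorphism factors match by the orbit-stabilizer formula. It remains to prove that
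\begin{equation}\label{eq:Z}
\tau^c_\Lambda\,Z(s,q)=e^{s^3/6u}\int_{S_\Lambda}D(X,s,q).
\end{equation}

A ghost has three automorphisms, so the ghosts give the factor $e^{s^3/6u}$. On a boundary edge of color $i$, the sum over the number of illegal vertices is
\[
-\frac12\sum_{m\ge0}c_m\Big(\frac q4\Big)^m\lambda_i^{-2m-1}=-\frac1{\lambda_i+\sqrt{\lambda_i^2-q}},
\]
which is the $i$-th diagonal entry of $-B(q)^{-1}$. A boundary circle is a cyclic word in legal vertices, represented by $s$, and trivalent vertices, represented by $X$. Each letter is followed by a boundary edge, and $s$ occurs an odd number of times. Including the factor $2$, the sum over all circles is
\[
\sum_{j\ge1}\frac1j\tr\Big[\big(-B(q)^{-1}(X+s)\big)^j-\big(-B(q)^{-1}(X-s)\big)^j\Big]=\log D(X,s,q).
\]
Now expand $\int_{S_\Lambda}D=\langle\exp(\frac1{2u}\cdot\frac13\tr X^3+\log D)\rangle$ by Wick's rule (see~\cite[Chapters~3 and~4]{LZ04}). The pairings join these circles and internal trivalent vertices by internal edges, and the closed index loops are the colored faces. Connected diagrams that contain a circle are exactly the ordinary components, with the weights above. Diagrams without circles give the factor $\int_{S_\Lambda}1=\tau^c_\Lambda$. This proves~\eqref{eq:Z}.
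\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Formal Fourier transform}\label{sec:fourier}

In this section we turn the operator $P$ into multiplication by $z^2$. This is done by integrating against the $1\times1$ Kontsevich action $S_z(y)=\frac12zy^2+\frac16y^3$. Define
\[
\Phi\colon\mcE(R)\to R((z))[[u]],\qquad\Phi\big[e^{s^3/6u}h(s)\big]:=\int_{S_z}h(z+y).
\]
If $y$ and $z$ are given weight $1$, then $\Phi$ preserves weights, so $\int_{S_z}(z+y)^k\in z^k\Q[[uz^{-3}]]$. Thus $\Phi$ is well defined term by term, and it commutes with sums whose weights tend to infinity. It is $R[[u]]$-linear and commutes with derivations and homomorphisms of $R$.

\begin{lemma}\label{lem:fourier}
The map $\Phi$ is injective, and for $f\in\mcE(R)$ we have
\[
\Phi[Pf]=z^2\,\Phi[f],\qquad\Phi[sf]=\Big(z+\frac u{2z^2}-\frac uz\p_z\Big)\Phi[f].
\]
\end{lemma}

\begin{proof}
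Let $f=e^{s^3/6u}h(s)$. If $u^nh_n(s)$ is the lowest term of $h$ in $u$, then $u^nh_n(z)$ is the lowest term of $\Phi[f]$. This gives injectivity.

Put $\tilde h:=h(z+y)$. Since $(z+y)^2-z^2=2S_z'(y)$, equation~\eqref{eq:parts} gives
\[
\Phi[Pf]-z^2\Phi[f]=2\int_{S_z}\big(u\,\p_y\tilde h+S'_z\tilde h\big)=0.
\]
The moments $\langle y^{2j}\rangle=(2j-1)!!\,(-u/z)^j$ satisfy $u\,\p_z\langle y^{r}\rangle=\langle(\frac{y^2}2+\frac u{2z})y^{r}\rangle$. Using this, the equality $\p_z\tilde h=\p_y\tilde h$ and~\eqref{eq:parts}, we get
\[
u\,\p_z\Phi[f]=\int_{S_z}\Big(u\,\p_y+\frac{y^2}2+\frac u{2z}\Big)\tilde h=\int_{S_z}\Big(\frac u{2z}-zy\Big)\tilde h.
\]
Since $\Phi[sf]=\int_{S_z}(z+y)\tilde h$, the second formula follows.
\end{proof}

Applying $\Phi$ to Proposition~\ref{prop:model}, we obtain
\begin{equation}\label{eq:transform}
\Phi[\tau^o_\Lambda]=\sum_{m\ge0}z^{2m}\int_{S_z}f_m(z+y)=\int_{S_\Lambda(X)+S_z(y)}D(X,z+y,z^2).
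\end{equation}
The last integral is taken over the field $K((z))$, and its integrand lies in $K[[X,y,z]]$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A triangular change of variables}\label{sec:change}

In this section we identify~\eqref{eq:transform} with Kontsevich's integral of size $N+1$. We work over $K((z))$ and put
\[
A:=\sqrt{\Lambda^2-z^2},\qquad B:=B(z^2)=\Lambda+A,\qquad\Lambda_z:=\diag(\Lambda,z),\qquad A_z:=\diag(A,0).
\]
The matrices $A$ and $B\pm z$ are invertible, as one sees by setting $z=0$.

\begin{prop}\label{prop:main}
We have
\[
\Phi[\tau^o_\Lambda]=\frac{\det(B-z)}{\det(B+z)}\,\tau^c_{\Lambda_z}.
\]
\end{prop}

\begin{proof}
By~\eqref{eq:kontsevich}, $\tau^c_{\Lambda_z}=\int_{S_{\Lambda_z}}1$. Denote the integration variable, a matrix of size $N+1$, by $\widehat X$, and put $Y:=\widehat X+\Lambda_z+A_z$. Since $\Lambda_z^2=A_z^2+z^2$, expanding the cube gives
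\begin{equation}\label{eq:shift}
S_{\Lambda_z}(\widehat X)=\tr\Big(\frac{Y^3}6-\frac{z^2Y}2\Big)-\frac12\tr A_zY^2+\mathrm{const}.
\end{equation}
The same identity holds for each of the two diagonal blocks. That is, with $M:=B+X$ and $s:=z+y$,
\begin{equation}\label{eq:blocks}
S_\Lambda(X)+S_z(y)=\tr\Big(\frac{M^3}6-\frac{z^2M}2\Big)+\frac{s^3}6-\frac{z^2s}2-\frac12\tr AM^2+\mathrm{const}.
\end{equation}

Let $v$ be a row and $w$ a column of length $N$. Define a polynomial map $\widehat X=\phi(X,y,v,w)$ by
\[
Y=UWU^{-1},\qquad U:=\begin{pmatrix}1&w\\0&1\end{pmatrix},\qquad W:=\begin{pmatrix}M&0\\v&s\end{pmatrix}.
\]
Since $\Lambda_z+A_z=\diag(B,z)$, we have $\phi(0)=0$. Moreover,
\[
U^{-1}\,dY\,U=dW+[U^{-1}dU,W]=\begin{pmatrix}dX+dw\,v&(s-M)\,dw\\dv&dy-v\,dw\end{pmatrix}.
\]
Conjugation by $U$ has determinant $1$, so the Jacobian of $\phi$ is $J=\det(s-M)$. Thus
\[
\frac J{J(0)}=\frac{\det(M-s)}{\det(B-z)}.
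\]

The first trace in~\eqref{eq:shift} is invariant under conjugation, so it depends only on $M$ and $s$. For the second trace we use
\[
U^{-1}A_zU=\begin{pmatrix}A&Aw\\0&0\end{pmatrix},\qquad W^2=\begin{pmatrix}M^2&0\\v(M+s)&s^2\end{pmatrix},
\]
and find $\tr A_zY^2=\tr AM^2+v(M+s)Aw$. Comparing with~\eqref{eq:blocks}, we get
\[
S_{\Lambda_z}\circ\phi=S_\Lambda(X)+S_z(y)-\frac12v(M+s)Aw.
\]
There is no constant term, because both sides vanish at the origin.

We now integrate over $v$ and $w$. We have $M+s=(B+z)+(X+y)$, so the quadratic part of the action gives $\langle w\,v\rangle=2uA^{-1}(B+z)^{-1}$, while $\langle v_iv_j\rangle=\langle w_iw_j\rangle=0$. The connected Wick diagrams of the cubic term are cycles. Hence
\[
\Big\langle e^{-v(X+y)Aw/2u}\Big\rangle_{v,w}=\exp\sum_{j\ge1}\frac{(-1)^j}j\tr\big((X+y)(B+z)^{-1}\big)^j=\frac{\det(B+z)}{\det(M+s)}.
\]
Lemma~\ref{lem:change} therefore gives
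\[
\tau^c_{\Lambda_z}=\frac{\det(B+z)}{\det(B-z)}\int_{S_\Lambda(X)+S_z(y)}\frac{\det(M-s)}{\det(M+s)}.
\]
By~\eqref{eq:transform}, the last integral is $\Phi[\tau^o_\Lambda]$.
\end{proof}

\begin{cor}\label{cor:wave}
We have $\Phi[\tau^o]=\Gamma\tau^c$ and $\Phi[e^{F^o}]=\psi$.
\end{cor}

\begin{proof}
The substitution~\eqref{eq:miwa} turns $e^{-\eta}\tau^c$ into $\tau^c_{\Lambda_z}$. Since $(B\pm z)^2=2B(\Lambda\pm z)$, it turns $e^\xi$ into
\[
\bigg(\frac{\det(\Lambda-z)}{\det(\Lambda+z)}\bigg)^{1/2}=\frac{\det(B-z)}{\det(B+z)}.
\]
By Proposition~\ref{prop:main}, every coefficient of $\Phi[\tau^o]-\Gamma\tau^c\in\Q[T]((z))[[u]]$ is thus a polynomial in $T$ that vanishes under~\eqref{eq:miwa} for all $N$. Such a polynomial is zero, because the power sums $\tr\Lambda^{-j}$, $j\le N$, are algebraically independent. The second formula follows on dividing by $\tau^c$, which is invertible in $\Q[T][[u]]$.
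\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Both conjectures are linear equations for $e^{F^o}$ or $\tau^o$. Since $\Phi$ is injective, it is enough to verify their Fourier transforms. By Corollary~\ref{cor:wave}, these involve only the closed theory.

\subsection{Open KdV equations}\label{ss:kdv}

Let $j:=2n-1$ and $r:=\p_1\p_jF^c$, and write a prime for the derivative in $T_1$. Multiply~\eqref{eq:openkdv} by $u^2(2n-1)!!\,e^{F^o}$ and pass to the variables~\eqref{eq:T}. The equation becomes
\[
\Big(\p_{j+2}-P\p_j-r\p_1+\frac{r'}2\Big)e^{F^o}=0.
\]
By Lemma~\ref{lem:fourier} and Corollary~\ref{cor:wave}, it is equivalent to the vanishing of
\[
\Delta:=\Big(\p_{j+2}-z^2\p_j-r\p_1+\frac{r'}2\Big)\psi.
\]
By Theorem~\ref{thm:closed}(a), $\Delta=\mcD\psi$, where
\[
\mcD:=(L^{j/2+1})_+-(L^{j/2})_+L-r\p_1+\frac{r'}2
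\]
is a polynomial in $\p_1$ whose coefficients do not depend on $z$. The definition of $\psi$ gives
\[
\psi=e^\xi\Big(1+\frac{\omega_1}z+\frac{\omega_2}{z^2}+\cdots\Big),\qquad\omega_1=-\p_1F^c,\qquad\omega_2=\frac12\big(\p_1^2F^c+\omega_1^2\big).
\]
Hence $\p_j\omega_1=-r$ and $\p_j\omega_2=\frac12r'-r\omega_1$. Therefore
\[
e^{-\xi}\Delta=-z\,\p_j\omega_1-\p_j\omega_2-r(z+\omega_1)+\frac{r'}2+O(z^{-1})=O(z^{-1}).
\]
If $\mcD$ had a non-zero leading term $c\,\p_1^d$, with $d\ge0$, then $e^{-\xi}\mcD\psi$ would begin with $cz^d$. So $\mcD=0$ and $\Delta=0$. This proves Conjecture~\ref{conj:kdv}.

\begin{rmk}
In the same way, Theorem~\ref{thm:closed}(a) and Corollary~\ref{cor:wave} give $\p_je^{F^o}=(L^{j/2})_+e^{F^o}$ and $Pe^{F^o}=Le^{F^o}$. This is the Lax form~\cite{Bur16} of the half of the Burgers--KdV hierarchy, which was also obtained for $F^o$ in~\cite{BT17}.
\end{rmk}

\subsection{Open Virasoro equations}\label{ss:vir}

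We extend $\Phi$ by linearity to finitely many negative powers of $u$. Put
\[
\ell_n:=2^{n+1}L_n,\qquad Z_n:=z^{2n+1}\p_z+\frac n2z^{2n}-\frac{z^{2n+3}}u.
\]
We have $2^{n+1}\mcL_n=\ell_n+u^{-1}sP^{n+1}+\frac32(n+1)P^n$, where the last term is absent for $n=-1$. By Lemma~\ref{lem:fourier}, $\Phi$ turns the last two terms into
\[
\Big(\frac zu+\frac1{2z^2}-\frac1z\p_z\Big)\circ z^{2n+2}+\frac32(n+1)z^{2n}=-Z_n.
\]
Thus Corollary~\ref{cor:wave} gives
\begin{equation}\label{eq:virtransform}
2^{n+1}\Phi[\mcL_n\tau^o]=(\ell_n-Z_n)\Gamma\tau^c.
\end{equation}

It remains to commute $\ell_n$ with $\Gamma$. The operator $e^{-\xi}\ell_ne^\xi$ is obtained from~\eqref{eq:Ln} by $\p_j\mapsto\p_j+z^j$, and $e^{-\eta}\ell_ne^\eta$ is obtained by $T_j\mapsto T_j-z^{-j}/j$. So
\begin{align*}
e^{-\xi}\ell_ne^\xi-\ell_n&=-\frac{z^{2n+3}}u+\sum_{j>-2n}jT_jz^{j+2n}+\sum_{j<2n}z^{2n-j}\p_j+\frac{\max(n,0)}2z^{2n},\\
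\ell_n-e^{-\eta}\ell_ne^\eta&=\sum_{j>2n}z^{2n-j}\p_j+\delta_{n,-1}\Big(\frac{T_1}z-\frac1{2z^2}\Big).
\end{align*}
For every $n\ge-1$, the sum of the right-hand sides is
\[
z^{2n+1}\Big(\frac{\p\xi}{\p z}-\frac{\p\eta}{\p z}\Big)+\frac n2z^{2n}-\frac{z^{2n+3}}u.
\]
Multiplying by $e^\xi$ on the left and by $e^{-\eta}$ on the right, we obtain $\ell_n\Gamma-\Gamma\ell_n=Z_n\Gamma$. Hence~\eqref{eq:virtransform} equals $\Gamma\ell_n\tau^c$, which is zero by Theorem~\ref{thm:closed}(b). Since $\Phi$ is injective, $\mcL_n\tau^o=0$. This proves Conjecture~\ref{conj:vir} and completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
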